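# A short proof of the description of the Kähler cone of O'Grady's tenfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Mongardi–Onorati classification of wall divisors on manifolds of OG10 type, and with it their description of the Kähler and birational Kähler cones. We work with torsion sheaves on K3 surfaces of degree two. Tensoring with a line bundle gives a unipotent automorphism of the moduli space, and this excludes all but four types of wall. Two pencils of sheaves show that the two non-divisorial types occur. The same automorphisms give a short proof of Onorati's monodromy theorem, on which the classification depends. Neither Bridgeland stability nor the minimal model program is used.

## 1. The theorem

Let $Y$ be an irreducible holomorphic symplectic manifold of OG10 type, not necessarily projective. With its Beauville–Bogomolov–Fujiki form,
$$H^2(Y,\mathbb Z)\cong U^3\oplus E_8(-1)^2\oplus A_2(-1)$$
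by [Ra]. The *type* of a primitive class $D$ is the pair $(D^2,\operatorname{div}D)$, where $\operatorname{div}D$ is the positive generator of $(D,H^2(Y,\mathbb Z))$. The discriminant group is $\mathbb Z/3$, and its generators have square $-2/3$ modulo $2$. So a primitive class of negative square has type
$$(-2n,1)\ \text{ with } n\ge1,\qquad\text{or}\qquad(-18n-6,3)\ \text{ with } n\ge0. \tag{1}$$

Write $\mathcal C_Y\subset H^{1,1}(Y,\mathbb R)$ for the positive cone and $\mathcal{BK}_Y$ for the birational Kähler cone. A *wall divisor* is a primitive $D\in\operatorname{NS}(Y)$ with $D^2<0$ such that $\phi(D)^\perp\cap\mathcal{BK}_Y=\emptyset$ for every monodromy operator $\phi$ preserving the Hodge structure. A class $D$ is *stably prime exceptional* if, on a general deformation of $(Y,D)$, it is the class of a prime divisor of negative square.

**Theorem** (Mongardi–Onorati [MO, §§3, 5]). *Let $D\in\operatorname{NS}(Y)$ be primitive.*

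**(a)** *$D$ is a wall divisor if and only if its type is*
$$(-2,1),\quad(-4,1),\quad(-6,3)\quad\text{or}\quad(-24,3).$$
*The Kähler cone is a connected component of the complement in $\mathcal C_Y$ of the hyperplanes orthogonal to these classes.*

**(b)** *A nonzero multiple of $D$ is stably prime exceptional if and only if $D$ has type $(-2,1)$ or $(-6,3)$. The cone $\mathcal{BK}_Y$ is a dense open subset of a connected component of the complement in $\mathcal C_Y$ of the hyperplanes orthogonal to these classes.*

### The known proof

The only earlier proof I know is that of [MO]. It has three substantial parts.

1. The list in (a) is shown to be complete by running a minimal model program [LP] and applying Meachan and Zhang's Bridgeland wall-crossing for singular moduli spaces [MZ]. The type $(-42,3)$ needs a separate argument.
2. The types $(-4,1)$ and $(-24,3)$ are realised through extremal contractions and flops.
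3. Both parts rely on Onorati's monodromy theorem [On]. Its proof uses [LP] and [MZ] again, together with the intermediate Jacobian fibrations of cubic fourfolds [LSV].

### What is new

The statements are known. The contribution is a shorter and more elementary argument for each of the three parts.

1. Completeness of the list follows from tensoring sheaves with a line bundle (§4). The type $(-42,3)$ needs no special treatment.
2. The two non-divisorial walls follow from positivity of Kähler classes on two rational curves (§5). We need no extremality, contraction or transversality statement about these curves.
3. The monodromy theorem follows from the same tensor products and reflections in prime divisors (§6). A reader who accepts [On], as [MO] does, can skip that section.

No result of [MO], [On], [MZ] or [LP] is used, but several ideas are borrowed. Mongardi and Rapagnetta [MR] excluded walls in type OG6 by exhibiting ample classes. Markman [Ma3] obtained monodromy from isomorphisms of moduli spaces, including tensor products. Curves like those of §5 appear among the examples in [MO, §§4.1, 4.5]. The short deduction of (b) is the one in [MO].

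## 2. General tools

The following two facts hold for all deformation types.

**(W)** ([AV], [Mo].) A parallel transport of a wall divisor is a wall divisor, provided it is of Hodge type $(1,1)$. The Kähler cone is a connected component of $\mathcal C_Y\setminus\bigcup D^\perp$, where $D$ runs over the wall divisors.

**(P)** ([Ma1, §§5–6], [Ma2].) A prime divisor of negative square on a projective $Y$ is stably prime exceptional. If $D$ is stably prime exceptional, the reflection $R_D$ is a monodromy operator, and in particular is integral. Every parallel transport of $D$ of Hodge type $(1,1)$ is stably prime exceptional up to sign. The cone $\mathcal{BK}_Y$ is dense and open in a component of $\mathcal C_Y\setminus\bigcup D^\perp$, where $D$ runs over the stably prime exceptional classes. In particular these classes are multiples of wall divisors.

For an isotropic vector $f$ of an even lattice and $a\in f^\perp$, the *Eichler transvection* is the isometry
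$$\tau(f,a)(x)=x-(a,x)f+(f,x)a-\tfrac12a^2(f,x)f .$$
It satisfies $\tau(f,a)\tau(f,a')=\tau(f,a+a')$ and $\phi\,\tau(f,a)\,\phi^{-1}=\tau(\phi f,\phi a)$ for every isometry $\phi$.

**(E)** (Eichler's criterion [GHS, Prop. 3.3(i)].) Let $L=U\oplus N$ be an even lattice, where $U$ has standard isotropic basis $e,f$ and $N$ contains a hyperbolic plane. The group generated by all $\tau(e,a)$ and $\tau(f,a)$ with $a\in N$ is transitive on primitive vectors $x$ with given square and given class $x/\operatorname{div}x\in L^\vee/L$.

We prove the following in §6, independently of the Theorem.

**Proposition 1.** *Let $Y,Y'$ be of OG10 type, and let $D\in H^2(Y,\mathbb Z)$ and $D'\in H^2(Y',\mathbb Z)$ be primitive classes of the same type. Then some parallel transport operator sends $D$ to $\pm D'$.*

By (W) and (P), the two properties in the Theorem therefore depend only on the type of $D$. Each type may be tested on one example.

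## 3. The moduli space and its automorphisms

Let $S$ be a K3 surface with an ample class $C$ of square $2$, and assume:

$$\text{every integral curve } Z\subset S \text{ with } Z\cdot C\le2 \text{ belongs to } |C|. \tag{$*$}$$

This holds if $\operatorname{Pic}S=\mathbb ZC$. The Mukai pairing on $H^*(S,\mathbb Z)$ is
$$((r,c,s),(r',c',s'))=c\cdot c'-rs'-r's.$$
Put $w=(0,C,-2)$, so that $w^2=2$. Let $M$ be the moduli space of $C$-semistable sheaves with Mukai vector $2w$. These are pure one-dimensional sheaves with $c_1=2C$ and $\chi=-4$.

By $(*)$, a member of $|2C|$ is either integral or the sum of two integral members of $|C|$. Hence
$$\text{a nonzero subsheaf of a pure one-dimensional sheaf with } c_1=2C \text{ has } c_1\in\{C,2C\}. \tag{2}$$
In particular the stable factors of a strictly semistable sheaf have Mukai vector $w$, and the polarisation $C$ is $2w$-generic.

We use the following basic facts on O'Grady's construction. They come from [OG], [LS], [Ra] and [PR1]; see [PR2, §§2.2, 3] for this form.

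**(M1)** The singular locus of $M$ is its strictly semistable locus. Blowing it up with its reduced structure gives a projective manifold $X$ of OG10 type. The exceptional divisor is irreducible, and its class $\sigma$ has type $(-6,3)$.

**(M2)** Mukai's homomorphism and pull-back give Hodge isometries
$$w^\perp\cong H^2(M,\mathbb Z)\cong\sigma^\perp\subset H^2(X,\mathbb Z),$$
which we treat as identifications. If $W\in w^\perp$ is primitive and $(W,w^\perp)\subset2\mathbb Z$, then $(W+\sigma)/2$ is integral.

**(M3)** When $(S,C)$ is deformed along a curve and $C$ stays generic, the manifolds $X$ form a smooth family, in which $\sigma$ and these identifications are locally constant. The pair $(X,\sigma)$ is deformation equivalent to O'Grady's original example with its exceptional divisor $\widetilde\Sigma$. That example contains a prime divisor $\widetilde B$ with $\widetilde B^2=-2$ and $(\widetilde B,\widetilde\Sigma)=3$.

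Recall how Mukai's homomorphism is defined [PR1, §3.2]. Let $\mathcal F$ be a quasi-universal family of similitude $\rho$ over the stable locus, and let $p$ be the projection to the base. On that locus, $x\in w^\perp$ is the degree-two part of
$$\rho^{-1}p_*\big(\operatorname{ch}(\mathcal F)\sqrt{\operatorname{td}_S}\;x^\vee\big). \tag{3}$$
This restriction determines the class in $\sigma^\perp$. An algebraic class $x=v(G)$, with $G\in K(S)$, corresponds to a determinant line bundle on $M$. Its pull-back to the base of any family $\mathcal F$ of semistable sheaves is $\det Rp_*R\mathcal Hom(G,\mathcal F)$.

Set
$$e=(-1,C,-1),\qquad f=(0,0,1),\qquad K=C^\perp\subset H^2(S,\mathbb Z),$$
and identify $E\in K$ with $(0,E,0)$. Then $e^2=f^2=0$, $(e,f)=1$, and
$$w^\perp=U\oplus K,\qquad U=\mathbb Ze+\mathbb Zf .$$

**Lemma 2.** *For every $E\in K\cap\operatorname{Pic}S$, there is an automorphism of $X$ acting on $H^2(X,\mathbb Z)$ as $\tau(f,E)$.*

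*Proof.* Let $F$ be pure of dimension one with $c_1(F)=2C$. By (2), every subsheaf $F'\subset F$ satisfies
$$\chi(F'(E))=\chi(F')+c_1(F')\cdot E=\chi(F').$$
So $F\mapsto F(E)$ preserves the Mukai vector and semistability, and defines an automorphism of $M$. It lifts to the blow-up $X$ and fixes $\sigma$. By (3), its pull-back action on $w^\perp$ is multiplication by $\operatorname{ch}\mathcal O_S(-E)$:
$$(r,c,s)\longmapsto\big(r,\ c-rE,\ s-c\cdot E+\tfrac12rE^2\big).$$
This is $\tau(f,E)$. ∎

## 4. There are at most four types of wall

**Lemma 3.** *Let $E\in K\cap\operatorname{Pic}S$. A class $D\in\operatorname{NS}(X)$ with $(D,f)=0$ and $(D,E)\ne0$ is not a wall divisor.*

*Proof.* Let $\kappa$ be a Kähler class. Since $f$ is a nonzero isotropic $(1,1)$-class, $(f,\kappa)\neq0$. By Lemma 2, $\kappa_m=\tau(f,E)^{-m}\kappa$ is Kähler for all $m\in\mathbb Z$, and
$$(D,\kappa_m)=(D,\kappa)-m\,(D,E)(f,\kappa).$$
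This takes both signs. The Kähler cone is convex, so it meets $D^\perp$. ∎

**Proposition 4.** *No wall divisor has type $(-2n,1)$ with $n\ge3$, or type $(-18n-6,3)$ with $n\ge2$.*

*Proof.* Put $\varepsilon=0$ in the first case and $\varepsilon=1$ in the second. Every even lattice of signature $(1,1)$ is the Picard lattice of a K3 surface [Hu, Ch. 14]. Choose $S$ with
$$\operatorname{Pic}S=\mathbb ZC+\mathbb Zu,\qquad C^2=2,\quad C\cdot u=\varepsilon,\quad u^2=-2n .$$
After applying a sign and an element of the Weyl group, we may assume that $C$ is nef. Then $K\cap\operatorname{Pic}S=\mathbb ZE$, where
$$\begin{aligned}
E&=u, & E^2&=-2n\le-6 &&\text{if }\varepsilon=0,\\
E&=2u-C, & E^2&=-8n-2\le-18 &&\text{if }\varepsilon=1.
\end{aligned}$$

We check $(*)$. Let $Z$ be an integral curve with $d=Z\cdot C\le2$, and recall that $Z^2\ge-2$.

- If $d$ is even, then $Z-\frac d2C\in\mathbb ZE$ has square $Z^2-d^2/2\ge-4>E^2$. So it vanishes, which forces $d=2$ and $Z\in|C|$.
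- If $d=1$, then $\varepsilon=1$, and $2Z-C$ is a nonzero element of $\mathbb ZE$ of square $4Z^2-2\ge-10>E^2$. This is impossible.

Thus $C$ is ample and $(*)$ holds. It remains to find a class $D$ of the given type to which Lemma 3 applies.

If $\varepsilon=0$, take $D=E$. Since $\operatorname{Pic}S$ is primitive in the unimodular lattice $H^2(S,\mathbb Z)$, some $a\in H^2(S,\mathbb Z)$ has $a\cdot C=0$ and $a\cdot u=1$. So $D$ has type $(-2n,1)$.

If $\varepsilon=1$, put
$$W=2(0,u,0)-w=E+2f .$$
This class is primitive in $w^\perp$ and pairs evenly with $w^\perp$. By (M2), $D=(3W+\sigma)/2$ is integral, and
$$D^2=\tfrac14\big(9(-8n-2)-6\big)=-18n-6,\qquad(D,\sigma)=-3 .$$
As $9\nmid D^2$, these equalities show that $D$ is primitive. All pairings with $2D=3W+\sigma$ are divisible by $3$, so $\operatorname{div}D=3$.

In both cases $D$ is algebraic, $(D,f)=0$ and $(D,E)\ne0$. ∎

## 5. The four types occur

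**Proof of (b).** Suppose that a multiple of the primitive class $D$ is stably prime exceptional. Then $R_D$ is integral, so $D^2$ divides $2\operatorname{div}D$. By (1), $D$ has type $(-2,1)$ or $(-6,3)$. Conversely, the prime divisors $\widetilde B$ and $\widetilde\Sigma$ have these types. Now apply Proposition 1 and (P). ∎

In particular $(-2,1)$ and $(-6,3)$ are types of wall divisors. For the other two types, take $\operatorname{Pic}S=\mathbb ZC$. Then
$$\operatorname{NS}(X)=\mathbb Ze+\mathbb Zf+\mathbb Z\sigma .$$

**Lemma 5.** *There are nonconstant maps $\ell_1,\ell_2\colon\mathbb P^1\to X$ with the following degrees.*

| | $e$ | $f$ | $\sigma$ |
|---|---|---|---|
| $\ell_1$ | $-2$ | $1$ | $0$ |
| $\ell_2$ | $1$ | $0$ | $\ge4$ |

*Proof.* A family over $\mathbb P^1$ of semistable sheaves of vector $2w$, with stable general member, gives a map to $M$ that lifts to $X$. Suppose its class in $K(S\times\mathbb P^1)$ is $G_0\boxtimes\mathcal O+G_1\boxtimes\mathcal O(m)$. By the determinant description and Riemann–Roch, an algebraic class $x=v(G)\in w^\perp$ then has degree
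$$m\,\chi(G,G_1)=-m\,(x,v(G_1)). \tag{4}$$

*The first curve.* For $Z\in|2C|$, the sheaf $\mathcal O_Z$ has vector $2w$. It is stable, because any proper pure one-dimensional quotient is $\mathcal O_{Z'}$ with $Z'\in|C|$, and $\chi(\mathcal O_{Z'})=-1>-2$. So a pencil in $|2C|$ gives a curve $\ell_1$ disjoint from the exceptional divisor. The family is the cokernel of
$$\mathcal O_S(-2C)\boxtimes\mathcal O(-1)\hookrightarrow\mathcal O_{S\times\mathbb P^1}.$$
By (4), $x$ has degree $-(x,(1,-2C,5))$. This gives the first row.

*The second curve.* We use the classical geometry of extensions on a curve (compare [LN]). Let $\Gamma\in|C|$ be smooth, so of genus $2$. Choose a line bundle $A\not\cong\omega_\Gamma^{-1}$ of degree $-2$ on $\Gamma$. The nonsplit extensions
$$0\to A\to V\to\mathcal O_\Gamma\to0$$
are parametrised by the plane of lines in $H^1(A)=H^0(\omega_\Gamma A^{-1})^*$. As sheaves on $S$, they have vector $2w$.

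The degree-four system $|\omega_\Gamma A^{-1}|$ defines a morphism $\varphi$ from $\Gamma$ to this plane. Its image is a quartic, since a double cover of a conic would force $\omega_\Gamma A^{-1}\cong\omega_\Gamma^2$.

The bundle $V$ has slope $-1$. A line subbundle of degree at least $-1$ maps nontrivially to $\mathcal O_\Gamma$. As the extension is nonsplit, such a subbundle must be $\mathcal O_\Gamma(-q)$ for a point $q$. The inclusion $\mathcal O_\Gamma(-q)\subset\mathcal O_\Gamma$ lifts to $V$ exactly when the extension class dies in $H^1(A(q))$. By Serre duality, this means that the class is $\varphi(q)$. So every $V$ is semistable, and $V$ is strictly semistable exactly along the quartic.

Let $\ell_2$ be given by a general line in the plane. Exactly four points of the line map to the exceptional divisor, so $\sigma$ has degree at least $4$. The universal extension over the line has class $A\boxtimes\mathcal O(1)+\mathcal O_\Gamma\boxtimes\mathcal O$. By (4), $x$ has degree $-(x,(0,C,-3))$. This gives the second row. ∎

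**Proof of (a).** By (1) and Proposition 4, every wall divisor has one of the four listed types. It remains to realise $(-4,1)$ and $(-24,3)$.

Put $\kappa(s,t)=e+sf-t\sigma$. An ample class pairs positively with the effective divisor $\sigma$ and has positive degree on $\ell_1$ and $\ell_2$. After scaling, it is therefore $\kappa(s_0,t_0)$ with $s_0>2$ and $0<t_0<1/4$. It lies in the half-strip
$$\Omega=\{\kappa(s,t):\ s>5/3,\ \ 0<t<1/3\}.$$
On $\Omega$ we have $\kappa^2=2s-6t^2>8/3$, so $\Omega\subset\mathcal C_X$.

Suppose that a wall divisor $D=xe+yf+z\sigma$ is orthogonal to some $\kappa=\kappa(s,t)\in\Omega$. Then $y=-sx-6tz$, and hence
$$-D^2=6z^2-2xy=x^2\kappa^2+6(z+tx)^2 .$$
If $\operatorname{div}D=3$, then $3$ divides both $x=(D,f)$ and $y=(D,e)$.

- Suppose $x\ne0$. Then $-D^2>8x^2/3$. Divisibility $3$ would give $-D^2>24$, so $D$ has type $(-4,1)$ and $|x|=1$. If $z\neq0$, then $|z+tx|>2/3$, which gives $-D^2>16/3$. So $z=0$ and $D=\pm(e-2f)$.
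- Suppose $x=0$. Then $D^2=-6z^2$, so $\operatorname{div}D=3$ and $1\le|z|\le2$. Now $y=-6tz$ is a multiple of $3$ with $0<|y|<2|z|$. So $D=\pm(3f-2\sigma)$.

Thus only two walls can meet $\Omega$:
$$(e-2f)^\perp=\{s=2\}\qquad\text{and}\qquad(3f-2\sigma)^\perp=\{t=1/4\}.$$

If $e-2f$ were not a wall divisor, the segment from $\kappa(s_0,t_0)$ to $\kappa(2,t_0)$ would meet no wall. By (W), $\kappa(2,t_0)$ would be Kähler. But it has degree $0$ on $\ell_1$.

Likewise, if $3f-2\sigma$ were not a wall divisor, then $\kappa(s_0,1/4)$ would be Kähler. But it has degree at most $0$ on $\ell_2$.

So both classes are wall divisors. Their types are $(-4,1)$ and $(-24,3)$. This completes the classification, and the description of the Kähler cone follows from (W). ∎

## 6. Monodromy: proof of Proposition 1

This section uses only (P), (E) and §3. Take $\operatorname{Pic}S=\mathbb ZC$. Let $\operatorname{Mon}$ be the monodromy group of $X$, and write $H^2(X,\mathbb Z)=U\oplus N$. We show that
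$$\tau(e,a),\ \tau(f,a)\in\operatorname{Mon}\qquad\text{for all }a\in N. \tag{5}$$

This suffices. Indeed, transport $D$ and $D'$ to $X$. The discriminant group is $\mathbb Z/3$, so after changing the sign of $D'$ if necessary, they define the same class in it. Then (E) applies.

**Step 1: $\tau(f,E)\in\operatorname{Mon}$ for all $E\in K$.**

The surface $S$ is a double plane. Vary the equation of its branch sextic in a small ball $\Delta$. A curve $Z$ violating $(*)$ gives a nonzero algebraic class $2Z-(Z\cdot C)C\in K$ of square at least $-16$. The hyperplanes orthogonal to such classes are locally finite in the period domain of $K$, and they miss the period of $S$. So we may assume that $(*)$ holds throughout $\Delta$.

By the local Torelli theorem, the periods of these surfaces fill a neighbourhood of the period of $S$. Hence the vectors of $K\otimes\mathbb R$ that have Hodge type $(1,1)$ somewhere on $\Delta$ contain a nonempty open cone.

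Let $E\in K$ lie in this cone. Deform $S$ along a line in $\Delta$ to a surface on which $E$ is algebraic. Automorphisms act by monodromy operators, so Lemma 2 and (M3) give $\tau(f,E)\in\operatorname{Mon}$. The lattice points of a nonempty open cone generate $K$, and Step 1 follows.

**Step 2: $R_{e-f}\in\operatorname{Mon}$.**

We have $e-f=-v(\mathcal O_S(-C))$. So $e-f$ is the class of the theta line bundle $\det R\Gamma(F(C))^{-1}$, whose canonical section vanishes exactly where $H^0(F(C))\ne0$. This section is nonzero: a smooth curve in $|2C|$ has genus $5$, and a general line bundle of degree $4$ on it has no sections. Thus we can write
$$e-f=\sum_iP_i,\qquad P_i=x_ie+y_if+z_i\sigma,$$
where the $P_i$ are prime divisors, possibly repeated.

The class $f$ is nef, being the pull-back of the hyperplane class under the support map $X\to|2C|$. An ample class on $M$ pulls back to a nef class $h\in U$ with $h^2>0$, so $(h,f)>0$. Nef classes pair nonnegatively with effective divisors.

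Pairing with $f$ gives $x_i\geq 0$ for all $i$. So one component, say $P_0$, has $x_0=1$, and the others have $x_i=0$. Pairing with $h$ gives $y_i\ge0$ for $i\ne0$. Hence $y_0\le-1$ and
$$P_0^2=2y_0-6z_0^2\le-2 .$$
By (P), $R_{P_0}$ lies in $\operatorname{Mon}$ and is integral. Since $(P_0,f)=1$, integrality forces $P_0^2=-2$. Therefore $P_0=e-f$, which proves Step 2.

The reflection $R_{e-f}$ exchanges $e$ and $f$ and fixes $N$. So for $a\in N$, if $\tau(f,a)$ lies in $\operatorname{Mon}$, then so does $\tau(e,a)$.

**Step 3: from $K$ to $N$.**

Transport $\widetilde B$ to $X$ using (M3). By (P), this gives a class $\beta\in H^2(X,\mathbb Z)$ with
$$\beta^2=-2,\qquad(\beta,\sigma)=3,\qquad R_\beta\in\operatorname{Mon}.$$
The class $2\beta+\sigma$ lies in $\sigma^\perp=U\oplus K$, has square $-2$, and pairs evenly with $\sigma^\perp$. The same is true of a generator $\delta$ of the last summand of
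$$K\cong U^2\oplus E_8(-1)^2\oplus\langle-2\rangle .$$

Apply (E) to $U\oplus K$, whose discriminant group is $\mathbb Z/2$. By Steps 1 and 2, some element of $\operatorname{Mon}$ fixes $\sigma$ and sends $2\beta+\sigma$ to $\delta$. Replacing $\beta$ by its image, we may assume that
$$\beta=(\delta-\sigma)/2\in N.$$
Then $R_\beta(f)=f$ and $R_\beta(\delta)=\delta-\beta$. So $\operatorname{Mon}$ contains
$$R_\beta\,\tau(f,\delta)\,R_\beta=\tau(f,\delta-\beta),$$
and hence it contains $\tau(f,\beta)$.

Finally $N=K+\mathbb Z\beta$, because $N\cap\sigma^\perp=K$, $(N,\sigma)\subset3\mathbb Z$ and $(\beta,\sigma)=3$. This proves (5), Proposition 1 and the Theorem. ∎

**Corollary 6** (Onorati [On]). *The monodromy group is the group $O^+(H^2(X,\mathbb Z))$ of all orientation-preserving isometries.*

*Proof.* Monodromy operators preserve orientation. By [GHS, Prop. 3.4], which applies to any even lattice containing $U^2\oplus E_8(-1)$, the transvections (5) generate the subgroup of $O^+$ with determinant $1$ and trivial action on the discriminant group. The monodromy operators $R_{e-f}$ and $R_\sigma$ both have determinant $-1$, and they act on $\mathbb Z/3$ by $+1$ and $-1$ respectively. Together with that subgroup they generate $O^+$. ∎

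**Remark.** The paper [MO] also proves a theorem on Lagrangian fibrations, by general deformation results and two inputs specific to OG10. These are one example, namely $X\to|2C|$, and the fact that every primitive isotropic class is a parallel transport of $\pm f$. The second is a case of Proposition 1, since primitive classes of divisibility $3$ have square $-6$ modulo $18$. So §6 also replaces the use of [On] there; the rest of that deduction is unchanged.
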